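\documentclass[a4paper,12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bmo}{{\rm BMO}}
\newcommand{\bmoa}{{\rm BMOA}}
\newcommand{\vmo}{{\rm VMO}}
\newcommand{\vmoa}{{\rm VMOA}}
\newcommand{\ov}{\overline}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title[Isometries of BMO and VMO]{Isometries of BMO and VMO\\ with the Garsia norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all isometries of ${\rm VMO}$ into itself and all isometries of ${\rm BMO}$ onto itself, both spaces carrying the Garsia norm. In the analytic case, the linear isometries of ${\rm VMOA}$ are the maps $f\mapsto\lambda f\circ B$, where $|\lambda|=1$ and $B$ is a finite Blaschke product, and the surjective linear isometries of ${\rm BMOA}$ arise in the same way from M\"obius transformations. Compositions with general inner functions are singled out by a norm-attainment property. These facts come from a rigidity theorem valid for all bounded regular domains in $\mathbb R^n$. It implies that two such domains have isometric ${\rm BMO}$ spaces if and only if they are similar ($n\ge3$), or conformally or anticonformally equivalent ($n=2$). The main tool is a uniqueness theorem for norms that are upper envelopes of Hilbertian seminorms. It also yields the surjective isometries of the spaces $\mathcal Q_s$.
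\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\T$ the unit circle, and $\mathcal P$ the Poisson integral operator. We make no distinction between a complex-valued function $f\in L^2(\T)$ and its harmonic extension $\mathcal Pf$, and we put
$$\Phi_f(z):=\mathcal P(|f|^2)(z)-|f(z)|^2,\qquad \|f\|_G:=\sup_{z\in\D}\Phi_f(z)^{1/2}.$$
The second quantity is the {\it Garsia norm} of $f$. It is finite exactly when $f$ lies in $\bmo$, the space of functions of bounded mean oscillation, while $\Phi_f$ tends to $0$ at the boundary exactly when $f$ lies in $\vmo$; see \cite[Chapter VI]{G}. The analytic members of these spaces form $\bmoa$ and $\vmoa$. Except in Corollary \ref{cor:full}, all functions are taken modulo additive constants, so that the four spaces are Banach spaces under $\|\cdot\|_G$. Following Dyakonov \cite{D1}, we call $f\in\bmo$ {\it norm-attaining} if $\Phi_f$ has a largest value in $\D$. Every $\vmo$ function is of this kind.

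The study of the unit balls of $\bmo$ and $\vmo$ goes back to Axler and Shields \cite{AS}, who worked with norms defined by means over arcs. For the Garsia norm it was begun in \cite{D1}; see also \cite{D2}. It is shown in \cite{D1} that a norm-attaining function of norm $1$ is an extreme point of the unit ball of $\bmo$. In particular, $\vmo$ is strictly convex.

One of the classical reasons for studying the unit ball of a function space is to find the isometries of the space, and this is the problem we solve here. By an {\it isometry} we mean a distance-preserving map that sends $0$ to $0$; neither linearity nor surjectivity is part of the definition. The surjective linear isometries of $H^\infty$ and $H^1$ were found by Nagasawa \cite{N} and by de Leeuw, Rudin and Wermer \cite{dLRW}. Forelli \cite{Fo} showed that all linear isometries of $H^p$, with $p\ne2,\infty$, come from inner functions. The Bergman spaces were treated by Kolaski \cite{Ko}, the Bloch and little Bloch spaces by Cima and Wogen \cite{CW}, and the Besov spaces by Hornor and Jamison \cite{HJ}.

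For $\bmoa$, the results known to us assume from the outset that the operator is a composition $f\mapsto f\circ\ph$. If $I$ is a nonconstant inner function, then L\"owner's lemma gives
\begin{equation}\label{eqn:inner}
\Phi_{f\circ I}=\Phi_f\circ I,
\end{equation}
and since $I(\D)$ is dense in $\D$, composition with $I$ is an isometry. This was observed by Shapiro and by Kobayashi, and the latter also found non-inner symbols with the same property. Laitila \cite{La} then characterized all symbols that induce isometries for the Garsia norm. An account of this work, and of its extension to $H^p$ versions of the norm by Pouliasis, Chen--Wulan and Lin, is given in \cite{Li}. We are not aware of an earlier description of general isometries, even surjective linear ones, for the Garsia norm.

On the non-analytic spaces there is a second source of examples. Write $f=f_1+\ov{f_2}$ with $f_1$ and $f_2$ analytic, and let $[f]$ be the column with entries $f_1,f_2$. By orthogonality, $\Phi_f=\Phi_{f_1}+\Phi_{f_2}$, and so
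\begin{equation}\label{eqn:unitary}
[g]=U[f]\quad\Longrightarrow\quad\Phi_g=\Phi_f
\end{equation}
for every unitary $2\times2$ matrix $U$. The Hilbert transform corresponds to $U=-i\cdot{\rm Id}$.

We shall prove that \eqref{eqn:inner} and \eqref{eqn:unitary}, together with reflection, account for all isometries of $\vmo$ and all surjective isometries of $\bmo$. Extreme points are of little help in this, since all unit vectors of $\vmo$ are extreme. In the dual ball, each point of $\D$ gives rise to an infinite-dimensional family of norming functionals, and it is not clear in advance that an isometry keeps such a family together. Our main task is to recover the individual quadratic forms $f\mapsto\Phi_f(z)$ from their upper envelope $f\mapsto\|f\|_G^2$.

The method uses neither the symmetries of the disk nor the smoothness of its boundary, so we work in the following setting. By a {\it regular domain} we mean a bounded connected open set $\Om\subset\R^n$, $n\ge2$, on which the Dirichlet problem is solvable for all continuous boundary data. Let $G_\Om$ be its Green function, normalized by $-\Delta G_\Om(x,\cdot)=\delta_x$. Fix an integer $N\ge1$. For a harmonic map $f:\Om\to\R^N$, put
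\begin{equation}\label{eqn:green}
\Phi_f(x):=2\int_\Om G_\Om(x,t)\,|\nabla f(t)|^2\,dt,
\end{equation}
where $|\nabla f|^2$ is the sum of the squares of all first partial derivatives of the components. When $\Phi_f$ is finite, the Riesz decomposition theorem says that $\Phi_f+|f|^2$ is the least harmonic majorant of $|f|^2$. (For this and other standard facts of potential theory, see \cite{AG}.) We define $\|f\|_G$, the real Banach spaces $\bmo(\Om)$ and $\vmo(\Om)$, and norm-attaining functions in terms of $\Phi_f$, just as above. The number $N$ is suppressed from the notation and is the same for all domains. For $\Om=\D$ and $\R^N=\C$ we get the original spaces back.

Section 2 contains the statements. The abstract theorem on envelopes is proved in Section 3, the results on general domains in Section 4, and those on the disk in Section 5. In Section 6 the method is applied to another scale of M\"obius invariant spaces.

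\section{Statement of results}

We start with the analytic spaces on the disk. For an analytic function $f$, we write $f^*(z):=\ov{f(\ov z)}$.

\begin{thm}\label{thm:analytic} Consider the maps
\begin{equation}\label{eqn:forma}
Tf=\la\,f\circ B\qquad\text{and}\qquad Tf=\la\,f^*\circ B,
\end{equation}
where $\la\in\T$ and $B$ is a nonconstant finite Blaschke product.
\par{\rm (a)} The isometries of $\vmoa$ into itself are precisely the maps \eqref{eqn:forma}.
\par{\rm (b)} The isometries of $\bmoa$ onto itself, as well as those of $\vmoa$ onto itself, are precisely the maps \eqref{eqn:forma} with $B$ of degree one.
\par{\rm (c)} A real-linear isometry of $\bmoa$ into itself is of the form \eqref{eqn:forma} if and only if its range contains a nonconstant $\vmoa$ function.
\end{thm}

The first map in \eqref{eqn:forma} is complex-linear and the second is conjugate-linear. Part (a) may be compared with the case of the little Bloch space, where every linear isometry is surjective \cite{CW}.

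\begin{thm}\label{thm:circle} Statements {\rm(a)--(c)} of Theorem \ref{thm:analytic} hold for $\vmo$ and $\bmo$, once \eqref{eqn:forma} is replaced by
\begin{equation}\label{eqn:formb}
[Tf]=U[f\circ\ph],
\end{equation}
where $U$ is a unitary $2\times2$ matrix and $\ph$ is either $B$ or $\ov B$. The map \eqref{eqn:formb} is complex-linear if and only if $U$ is diagonal.
\end{thm}

Thus a complex-linear isometry of $\vmo$ is a change of variable, followed by multiplication of the analytic and antianalytic parts by two unimodular constants.

In view of Forelli's theorem, one might expect all linear isometries of $\bmoa$ to come from inner functions. The non-inner symbols mentioned in Section 1 show that this is false. The missing ingredient is norm attainment.

\begin{thm}\label{thm:inner} Let $X$ be $\vmoa$ or $\bmoa$, and let $T:X\to\bmoa$ be complex-linear. The following are equivalent.
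\par{\rm (i)} There are $\la\in\T$ and a nonconstant inner function $I$ such that $Tf=\la\,f\circ I$ for all $f\in X$.
\par{\rm (ii)} $T$ is an isometry, and both $f$ and $Tf$ are norm-attaining for all $f$ in some nonempty open subset of $X$.
\end{thm}

Much of the literature retains the constants and uses the norm $|f(0)|+\|f\|_G$. The answer in that setting is as follows.

\begin{cor}\label{cor:full} For the norm $|f(0)|+\|f\|_G$, the complex-linear isometries of $\vmoa$ into itself are the maps
$$Tf=\mu f(0)+\la\big(f\circ B-f(B(0))\big),$$
where $\la,\mu\in\T$ and $B$ is a nonconstant finite Blaschke product. The complex-linear isometries of $\bmoa$ onto itself are given by the same formula with $B$ of degree one.
\end{cor}

All of the above will be derived from the next theorem, which is our main result. In the plane, we write $\pa$ for $\pa/\pa z$; for a harmonic map $f$ with values in $\R^N$, the derivative $\pa f$ is then analytic with values in $\C^N$.

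\begin{thm}\label{thm:main} Let $\Om\subset\R^n$ and $\Om'\subset\R^{n'}$ be regular domains with $n'\le n$. Let $X$ be a closed subspace with $\vmo(\Om)\subset X\subset\bmo(\Om)$, and let $T:X\to\bmo(\Om')$ be a real-linear isometry. Assume that one of the following conditions holds:
\par{\rm (A)} both $f$ and $Tf$ are norm-attaining for all $f$ in some nonempty open subset of $X$;
\par{\rm (B)} the range of $T$ contains a nonconstant function from $\vmo(\Om')$.
\par\noindent Then $n'=n$, and there is a map $\ph:\Om'\to\Om$ such that
\begin{equation}\label{eqn:phiphi}
\Phi_{Tf}=\Phi_f\circ\ph,\qquad f\in X.
\end{equation}
Moreover:
\par{\rm (a)} If $n\ge3$, then $\ph$ is a similarity of $\Om'$ onto $\Om$, and $Tf=U(f\circ\ph)$ for a constant orthogonal $N\times N$ matrix $U$.
\par{\rm (b)} If $n=2$, then $\ph$ is nonconstant and either analytic or antianalytic, and $\pa(Tf)=U\pa(f\circ\ph)$ for a constant unitary $N\times N$ matrix $U$. Under {\rm(B)}, the map $\ph$ is proper. If the range of $T$ contains $\vmo(\Om')$, then $\ph$ is a bijection.
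\end{thm}

It follows that the metric structure of $\bmo$ determines the domain, as in the Banach--Stone theorem.

\begin{cor}\label{cor:stone} Let $\Om\subset\R^n$ and $\Om'\subset\R^{n'}$ be regular domains.
\par{\rm (1)} There is an isometry of $\bmo(\Om)$ onto $\bmo(\Om')$ if and only if either $n=n'\ge3$ and the domains are similar, or $n=n'=2$ and they are conformally or anticonformally equivalent. The same is true for $\vmo$.
\par{\rm (2)} If $n=n'=2$, there is an isometry of $\vmo(\Om)$ into $\vmo(\Om')$ if and only if there is a proper analytic or antianalytic map $\Om'\to\Om$.
\end{cor}

\noindent{\it Remark.} Regularity cannot simply be omitted, because deleting a point from $\Om$ does not change $\bmo(\Om)$. The assumption $n'\le n$ in Theorem \ref{thm:main} is needed too. The Hopf map $(z,w)\mapsto(2z\ov w,|z|^2-|w|^2)$ takes the unit ball of $\R^4$ properly onto that of $\R^3$ and pulls harmonic functions back to harmonic functions. By the argument given for Corollary \ref{cor:stone} below, it induces an isometric embedding of one $\vmo$ space into the other.

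\medskip We now state the abstract result behind Theorem \ref{thm:main}. A {\it form} on a real Banach space $X$ will be a bounded symmetric bilinear form. The {\it rank} of a form $A$ is the dimension of the space $\{A(f,\cdot):f\in X\}\subset X^*$. Smoothness of a family of forms refers to the norm topology, and $D_\xi$ denotes differentiation with respect to the parameter in the direction $\xi$.

\begin{thm}\label{thm:env} Let $X$ be a separable real Banach space, and let $\Om\subset\R^n$ and $\Om'\subset\R^{n'}$ be open sets with $1\le n'\le n$. Suppose that $\{Q_x\}_{x\in\Om}$ and $\{R_y\}_{y\in\Om'}$ are real-analytic families of nonnegative forms on $X$ such that
\begin{equation}\label{eqn:twosup}
\|f\|^2=\sup_{x\in\Om}Q_x(f,f)=\sup_{y\in\Om'}R_y(f,f),\qquad f\in X.
\end{equation}
Assume that $D_\xi Q_x$ has infinite rank whenever $x\in\Om$ and $\xi\ne0$, and that the set of those $f$ for which both suprema are attained is not meager. Then $n'=n$, and there are a nonempty open set $V\subset\Om'$ and a real-analytic map $\ph:V\to\Om$ such that $R_y=Q_{\ph(y)}$ for all $y\in V$.
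\end{thm}

No nondegeneracy is required of the family $\{R_y\}$. This is what allows us to handle isometries that are not surjective.

As a further application, let $0<s<\infty$ and $\sigma_a(z):=(a-z)/(1-\ov az)$. The space $\mathcal Q_s$ consists of the analytic functions on $\D$, modulo constants, for which
\begin{equation}\label{eqn:qs}
\|f\|_{(s)}^2:=\sup_{a\in\D}\int_\D|f'|^2\,(1-|\sigma_a|^2)^s\,dA<\infty,
\end{equation}
where $dA$ is area measure. Its subspace $\mathcal Q_{s,0}$ is obtained by requiring the integral to tend to $0$ as $|a|\to1$. For $s=1$ this is $\bmoa$ with its Carleson measure norm, and for $s>1$ it is the Bloch space with an equivalent norm; see \cite{X}.

\begin{thm}\label{thm:qs} For $0<s<\infty$, the isometries of $\mathcal Q_s$ onto itself, as well as those of $\mathcal Q_{s,0}$ onto itself, are precisely the maps \eqref{eqn:forma} with $B$ of degree one.
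\end{thm}

Our proofs depend on the quadratic nature of the norms. We do not know whether Theorem \ref{thm:analytic} holds for the $H^p$ versions of the Garsia norm, $p\ne2$, that are studied in \cite{Li}.

\section{Proof of Theorem \ref{thm:env}}

The proof is a count of parameters, for which we need two elementary lemmas. The first is a variant of the usual parametric transversality argument, and the second is a standard fact about real-analytic sets. All manifolds are second countable, and dimension $0$ is allowed.

\begin{lem}\label{lem:meager} Let $X$ be a separable real Banach space and $S$ a $C^1$ manifold of dimension $d$.
\par{\rm (a)} Let $F:S\times X\to\R^k$ be a $C^1$ map, with $k>d$. The set of those $f\in X$ for which there is $s\in S$ such that $F(s,f)=0$ and the partial differential $D_fF(s,f):X\to\R^k$ is surjective, is meager.
\par{\rm (b)} Let $\{A_s\}$ and $\{\ell_s\}$ be $C^1$ families of forms and of bounded linear functionals, respectively. The set of those $f\in X$ for which there is $s\in S$ such that $A_s(f,\cdot)=\ell_s$ and $\rank A_s>d$, is meager.
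\end{lem}

\begin{proof} (a) Let $M$ be the set of pairs $(s,f)$ with the two stated properties. By the Lindel\"of property, it is enough to show that every $(s_0,f_0)\in M$ has a neighborhood in $M$ whose projection to $X$ is nowhere dense. Write $X=E\oplus Y$, where $Y$ is the kernel of $D_fF(s_0,f_0)$ and $\dim E=k$. By the implicit function theorem, the projection of a small neighborhood lies in a set
$$\{\psi(s,u)+u:\ s\in K,\ u\in L\}.$$
Here $K\subset S$ is compact, $L\subset Y$ is a closed ball, and $\psi$ is an $E$-valued $C^1$ map defined near $K\times L$. This set is closed, because $K$ is compact. Since $d<k$, it meets each translate of $E$ in a set of $k$-dimensional measure zero. Hence it has no interior points.

(b) Fix a countable dense set $\mathcal D\subset X$. If $\rank A_s>d$, there are $g_0,\dots,g_d\in\mathcal D$ for which the functionals $A_s(\cdot,g_j)$ are linearly independent. It remains to apply (a) to the countably many maps
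$$F(s,f)=\big(A_s(f,g_j)-\ell_s(g_j)\big)_{j=0}^d$$
that arise from such tuples.
\end{proof}

\begin{lem}\label{lem:strata} The common zero set of any family of real-analytic functions on a real-analytic manifold is a countable union of real-analytic submanifolds.
\end{lem}

\begin{proof} We use induction on the dimension, the case of dimension $0$ being trivial. It suffices to work in a connected chart. If all the functions vanish identically there, we are done. Otherwise, pick a member $u\not\equiv0$ of the family. Each zero of $u$ has finite order, and so lies on one of the countably many hypersurfaces $\{D^\alpha u=0,\ \nabla D^\alpha u\ne0\}$. Now apply the induction hypothesis to the restrictions of the family to these hypersurfaces.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:env}.} Put $A_{x,y}:=Q_x-R_y$, and fix a countable dense set $\mathcal D\subset X$. By Mazur's theorem \cite[Theorem 1.20]{Ph}, the norm of a separable Banach space is G\^ateaux differentiable outside a meager set. Hence the set $\mathcal E$ of those points of differentiability at which both suprema in \eqref{eqn:twosup} are attained is not meager.

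For each $f\in\mathcal E$, choose points $x=x(f)$ and $y=y(f)$ where they are attained. The functions $g\mapsto Q_x(g,g)$ and $g\mapsto R_y(g,g)$ are dominated by $\|g\|^2$ and agree with it at $f$. All three therefore have the same derivative at $f$, which gives
\begin{equation}\label{eqn:kernel}
A_{x,y}(f,\cdot)=0.
\end{equation}
(This way of matching points through the derivative of the norm goes back to Banach's work on $C(K)$ in \cite[Chapter XI]{Ba}.) Since $x$ is a point of maximum, we also have
\begin{equation}\label{eqn:crit}
D_iQ_x(f,f)=0,\qquad i=1,\dots,n,
\end{equation}
where $D_i:=\pa/\pa x_i$. We shall remove four meager sets from $\mathcal E$, keeping the same name for what is left.

\smallskip{\it Step 1: the difference has finite rank.} Put $d:=n+n'$ and
$$Z:=\{(x,y)\in\Om\times\Om':\ \rank A_{x,y}\le d\}.$$
By \eqref{eqn:kernel} and Lemma \ref{lem:meager}(b), we may assume that $(x(f),y(f))\in Z$ for all $f\in\mathcal E$.

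A form $A$ has rank at most $r$ if and only if all determinants $\det\big(A(g_i,h_j)\big)$ of order $r+1$ vanish. Thus Lemma \ref{lem:strata} applies to $Z$, and a bound on the rank is preserved under limits. We claim that
\begin{equation}\label{eqn:immersion}
\text{the projection }S\to\Om'\text{ is an immersion for every submanifold }S\subset Z.
\end{equation}
Indeed, suppose that $(\xi,0)$ is tangent to $S$ at $(x,y)$. Then $D_\xi Q_x$ is the limit of difference quotients of $A$ along a curve in $S$. These have rank at most $2d$, so $D_\xi Q_x$ has finite rank, and $\xi=0$. In particular, every submanifold of $Z$ has dimension at most $n'$, and hence at most $n$.

\smallskip{\it Step 2: independence.} Apply Lemma \ref{lem:meager}(b), for each $g\in\mathcal D$, with the parameter
$$s=(x,y,\xi,c)\in\Om\times\Om'\times(\R^n\setminus\{0\})\times\R.$$
Since $D_\xi Q_x$ has infinite rank, we may assume that
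$$D_\xi Q_x(f,\cdot)\ne cA_{x,y}(g,\cdot)$$
for all $f\in\mathcal E$, all $g\in\mathcal D$ and all such $s$. This means that the $n$ functionals $D_iQ_x(f,\cdot)$ are linearly independent, and that they remain so when $A_{x,y}(g,\cdot)$ is adjoined, provided the latter is nonzero.

\smallskip{\it Step 3: the difference vanishes.} Write $Z$ as a countable union of submanifolds $S$. For each of them and each $g\in\mathcal D$, define $F:S\times X\to\R^{n+1}$ by
$$F(x,y,f):=\big(D_1Q_x(f,f),\dots,D_nQ_x(f,f),\,A_{x,y}(f,g)\big).$$
Suppose that $f\in\mathcal E$ and that $A_{x,y}\ne0$ for $(x,y)=(x(f),y(f))$. Choose $S$ containing $(x,y)$ and $g\in\mathcal D$ with $A_{x,y}(g,\cdot)\ne0$. Then $F(x,y,f)=0$ by \eqref{eqn:kernel} and \eqref{eqn:crit}, and $D_fF(x,y,f)$ is surjective by Step 2. As $\dim S\le n$, Lemma \ref{lem:meager}(a) shows that such $f$ form a meager set. We may therefore assume that
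$$(x(f),y(f))\in Z_0:=\{(x,y):\ Q_x=R_y\},\qquad f\in\mathcal E.$$

\smallskip{\it Step 4: conclusion.} By Lemma \ref{lem:strata}, the set $Z_0$ is also a countable union of real-analytic submanifolds. For those of dimension less than $n$, apply Lemma \ref{lem:meager}(a) to the first $n$ components of $F$. It shows that only a meager set of $f\in\mathcal E$ can have $(x(f),y(f))$ on one of them. Since $\mathcal E$ is not meager, $Z_0$ contains a real-analytic submanifold $S$ of dimension at least $n$. By \eqref{eqn:immersion}, we have $\dim S=n'=n$, and the projection $S\to\Om'$ is a local diffeomorphism. A piece of $S$ is thus the graph of the required map $\ph$. \qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:stone}}

For a regular domain $\Om$, polarization of \eqref{eqn:green} gives the forms
$$Q_x(f,g):=2\int_\Om G_\Om(x,t)\,\nabla f(t)\cdot\nabla g(t)\,dt,\qquad x\in\Om,$$
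on $\bmo(\Om)$. They are positive definite, that is, $\Phi_f>0$ throughout $\Om$ when $f$ is nonconstant. Furthermore,
\begin{equation}\label{eqn:split}
Q_x(f,g)=H_x(f,g)-f(x)\cdot g(x),
\end{equation}
where $H_x(f,g)$ is harmonic in $x$. Consequently,
\begin{equation}\label{eqn:laplace}
\Delta_xQ_x(f,g)=-2\,\nabla f(x)\cdot\nabla g(x).
\end{equation}

The family $\{Q_x\}$ is real-analytic. To see this, normalize the functions to vanish at a fixed point $x_0$. For $x$ in a compact set $K\subset\Om$, Harnack's inequality gives
$$|f(x)|^2\le H_x(f,f)\le C_KH_{x_0}(f,f)\le C_K\|f\|_G^2.$$
By polarization, the harmonic functions $H_x(f,g)$ and $f(x)$ are locally bounded, uniformly for $f$ and $g$ in the unit ball. The Cauchy estimates for harmonic functions show that their Taylor series converge locally with the same uniformity, and the claim follows from \eqref{eqn:split}.

Let $\mathcal C$ be the space of harmonic maps $\Om\to\R^N$ that are continuous on $\ov\Om$. By regularity, for $f,g\in\mathcal C$ we have
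$$H_x(f,g)=\int_{\pa\Om}f\cdot g\,d\omega_x,$$
where $\omega_x$ is the harmonic measure at $x$, and hence $\mathcal C\subset\vmo(\Om)$. Since $\|f\|_G\le\sup|f|$, the space $\mathcal C$ is separable in the Garsia norm.

\begin{lem}\label{lem:rank} Let $\Lambda u=\sum_jc_jD^{\alpha_j}u(x_j)$ be a finite linear combination of derivatives, of any orders $\ge0$, at points of $\Om$. If the form obtained by applying $\Lambda$ to $x\mapsto Q_x$ has finite rank on $\mathcal C$, then $\Lambda u=0$ for every harmonic polynomial $u$. In particular, $D_\xi Q_x$ and $Q_x-Q_{x'}$ have infinite rank on $\mathcal C$ whenever $\xi\ne0$ and $x\ne x'$.
\end{lem}

\begin{proof} By looking at one component, we may assume that $N=1$. There is a signed measure $\nu$ on $\pa\Om$ with $\Lambda u=\int u\,d\nu$ for $u\in\mathcal C$. Harnack's inequality and the Cauchy estimates give $|\Lambda u|\le Cu(x_0)$ for nonnegative $u\in\mathcal C$, whence $|\nu|\le C\omega_{x_0}$. Points are polar sets, so $\nu$ has no atoms. By \eqref{eqn:split}, the form in question is
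$$(f,g)\mapsto\int_{\pa\Om}fg\,d\nu-\Lambda(fg).$$
The second term has finite rank by the Leibniz rule. Thus the measures $f\nu$, with $f\in C(\pa\Om)$, span a finite-dimensional space. This forces the support of $\nu$ to be finite, and so $\nu=0$. The last assertion follows on taking $u$ linear.
\end{proof}

We also need the parallelogram argument from \cite[Section 4]{D1}. If $f$ attains its norm at $x$, then
\begin{equation}\label{eqn:parall}
\|f+g\|_G^2+\|f-g\|_G^2\ge\Phi_{f+g}(x)+\Phi_{f-g}(x)=2\|f\|_G^2+2\Phi_g(x).
\end{equation}
In particular, $\vmo(\Om)$ is strictly convex. An isometry from a normed space into a strictly convex one preserves midpoints and is therefore real-linear. So is every surjective isometry between normed spaces, by the Mazur--Ulam theorem \cite[Chapter XI]{Ba}. We use these two facts below without further comment.

Finally, consider the seminorm
$$\|f\|_e:=\limsup_{x\to\pa\Om}\Phi_f(x)^{1/2}.$$
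It is dominated by $\|f\|_G$ and vanishes exactly on $\vmo(\Om)$. The set
$$\mathcal A(\Om):=\{f\in\bmo(\Om):\ \|f\|_e<\|f\|_G\}$$
is open, consists of norm-attaining functions, and contains every nonconstant function from $\vmo(\Om)$.

\medskip\noindent{\it Proof of Theorem \ref{thm:main}. Step 1: {\rm(B)} implies {\rm(A)}.} Let $g\in X$ be nonconstant with $Tg\in\vmo(\Om')$, and take any nonconstant $f_0\in\vmo(\Om)$. For small real $t$, the function $f:=f_0+tg$ lies in $\mathcal A(\Om)$. By \eqref{eqn:parall}, we can choose such a $t$ so that $\|f\|_G>\|f_0\|_G$. Then
$$\|Tf\|_e=\|Tf_0\|_e\le\|f_0\|_G<\|f\|_G=\|Tf\|_G.$$
Hence the open subset $\mathcal A(\Om)\cap T^{-1}\mathcal A(\Om')$ of $X$ is nonempty, and (A) holds.

\smallskip In Steps 2--4 we work on a separable closed subspace $X_0\subset X$ that contains $\mathcal C$ and meets the open set from (A).

\smallskip{\it Step 2: a local conformal map.} Let $Q'_y$ be the forms associated with $\Om'$, and put $R_y(f,g):=Q'_y(Tf,Tg)$. In view of Lemma \ref{lem:rank} and Baire's theorem, Theorem \ref{thm:env} applies on $X_0$. Thus $n'=n$, and there are a ball $V\subset\Om'$ and a real-analytic map $\ph:V\to\Om$ such that
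\begin{equation}\label{eqn:local}
Q'_y(Tf,Tg)=Q_{\ph(y)}(f,g),\qquad y\in V,\quad f,g\in X_0.
\end{equation}
Apply the Laplacian in $y$. By \eqref{eqn:laplace}, the left-hand side becomes the finite rank form $-2\nabla Tf(y)\cdot\nabla Tg(y)$. On the right we get the result of applying to $x\mapsto Q_x$ the functional
$$\Lambda u:=\sum_{i,j}\big(\nabla\ph_i(y)\cdot\nabla\ph_j(y)\big)D_iD_ju(\ph(y))+\sum_i\Delta\ph_i(y)\,D_iu(\ph(y)).$$
By Lemma \ref{lem:rank}, $\Lambda$ annihilates the harmonic polynomials. As in the classical characterization of harmonic morphisms \cite{Fu}, testing on polynomials of degrees one and two yields
\begin{equation}\label{eqn:morph}
\Delta\ph_i=0,\qquad\nabla\ph_i\cdot\nabla\ph_j=\rho\,\delta_{ij}
\end{equation}
on $V$, with some function $\rho\ge0$. Hence $\Lambda u=\rho(y)\Delta u(\ph(y))$, and another use of \eqref{eqn:laplace} gives
\begin{equation}\label{eqn:grad}
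|\nabla Tf|^2=\rho\,|\nabla f|^2\circ\ph=|\nabla(f\circ\ph)|^2\quad\text{on }V.
\end{equation}

Since $T$ is injective, $\rho\not\equiv0$, and after shrinking $V$ we may assume that $\rho>0$. If $n=2$, then $\ph$ is analytic or antianalytic on $V$. If $n\ge3$, rewrite the second relation in \eqref{eqn:morph} as $D_i\ph\cdot D_j\ph=\rho\,\delta_{ij}$, apply $D_i$ and sum over $i$. Because $\Delta\ph=0$, the result is $\frac n2D_j\rho=D_j\rho$. So $\rho$ is constant, and $\ph$ is the restriction of a similarity.

\smallskip{\it Step 3: the matrix $U$.} Fix $y\in V$. As $f$ runs through the linear maps, $\nabla(f\circ\ph)(y)$ takes all possible values. By \eqref{eqn:grad}, $\nabla Tf(y)$ is obtained from $\nabla(f\circ\ph)(y)$ by an orthogonal transformation independent of $f\in X_0$. In components,
\begin{equation}\label{eqn:blocks}
\nabla(Tf)_k(y)=\sum_{l=1}^NC_{kl}(y)\,\nabla(f_l\circ\ph)(y),\qquad k=1,\dots,N,
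\end{equation}
with real $n\times n$ matrices $C_{kl}(y)$. Taking $f$ linear, we see that they depend smoothly on $y$.

Now let $f=qe_l$, where $e_l$ is the $l$th basis vector of $\R^N$ and $q$ is a homogeneous harmonic polynomial of degree two in $x-\ph(y)$. The gradient of $q\circ\ph$ vanishes at $y$. Since $\ph$ is conformal, the Hessian $M$ of $q\circ\ph$ at $y$ can be any symmetric matrix of trace zero. Differentiating \eqref{eqn:blocks}, we find that $C_{kl}(y)M$ is the Hessian of the harmonic function $(Tf)_k$ at $y$. It is therefore symmetric and has trace zero, for every such $M$. The condition on the trace shows that
$$C_{kl}(y)=c\cdot{\rm Id}+K,$$
with $c$ real and $K$ antisymmetric. The symmetry condition then reads $KM+MK=0$.

Suppose that $n\ge3$. For diagonal $M$, the last identity says that $K_{ij}(M_{ii}+M_{jj})=0$, whence $K=0$. So $C_{kl}(y)=u_{kl}(y)\cdot{\rm Id}$, and $U=(u_{kl})$ is orthogonal. Choosing an affine $f$ with $f\circ\ph=y_ie_l$, we see that the vector field whose only nonzero component is $u_{kl}$, in the $i$th place, is a gradient. Thus $D_ju_{kl}=0$ for $j\ne i$. As $i$ is arbitrary, $U$ is constant, and
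\begin{equation}\label{eqn:high}
\nabla(Tf)=\nabla\big(U(f\circ\ph)\big)\quad\text{on }V.
\end{equation}

Suppose that $n=2$. Then $c\cdot{\rm Id}+K$ acts on $\R^2=\C$ as multiplication by a complex number. Since $\nabla u=2\,\ov{\pa u}$ for real $u$, formula \eqref{eqn:blocks} becomes
\begin{equation}\label{eqn:plane}
\pa(Tf)=U\,\pa(f\circ\ph)\quad\text{on }V,
\end{equation}
with a unitary matrix $U=(u_{kl}(y))$. Taking $f=x_1e_l$, and noting that $\pa\ph_1$ is analytic and zero-free, we see that the entries $u_{kl}$ are analytic. The sum $\sum|u_{kl}|^2$ is constant, so its Laplacian $4\sum|u'_{kl}|^2$ vanishes. Hence $U$ is constant in this case too.

\smallskip{\it Step 4: continuation.} If $n\ge3$, extend $\ph$ to $\R^n$ as a similarity. If $n=2$, let $\psi$ be the one of $\ph$, $\ov\ph$ that is analytic. For $f=(\re z)e_1$ and $f=(\re z^2)e_1$, the right-hand side of \eqref{eqn:plane} equals $\frac12\psi'Ue_1$ and $\psi\psi'Ue_1$, respectively. The left-hand side is analytic on all of $\Om'$. Thus $\psi'$ and $\psi\psi'$ extend analytically to $\Om'$, and their quotient gives a meromorphic extension of $\psi$. We extend $\ph$ accordingly.

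In either case, let $W$ be the component of the open set $\{y\in\Om':\ph(y)\in\Om\}$ that contains $V$. By real-analyticity, \eqref{eqn:local} holds on $W$. If $W\ne\Om'$, there is a point $y^*\in\Om'\cap\pa W$, and necessarily $\ph(y^*)\in\pa\Om$. For a nonconstant $f\in\mathcal C$ we then get
$$\Phi_{Tf}(y^*)=\lim_{W\ni y\to y^*}\Phi_f(\ph(y))=0,$$
which is impossible because $Tf$ is nonconstant. Hence $\ph(\Om')\subset\Om$. It follows that \eqref{eqn:local}, and \eqref{eqn:high} or \eqref{eqn:plane}, hold throughout $\Om'$.

For $n\ge3$, we must also check that $\ph(\Om')=\Om$. Otherwise $\Om$ contains a boundary point $x^*$ of $\ph(\Om')$. Take a nonconstant linear map $f$. Then $Tf=U(f\circ\ph)$ is affine, so it lies in $\vmo(\Om')$, and \eqref{eqn:local} leads to the contradiction $\Phi_f(x^*)=0$.

\smallskip{\it Step 5: end of the proof.} By Lemma \ref{lem:rank}, the point $\ph(y)$ is determined by the restriction of \eqref{eqn:local} to $\mathcal C$. The matrix $U$ is then determined by the action of $T$ on linear maps. Thus $\ph$ and $U$ do not depend on $X_0$. Since $X_0$ may be chosen to contain any given element of $X$, our formulas hold on all of $X$.

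It remains to verify the last two claims in (b). If $g$ is nonconstant and $Tg\in\vmo(\Om')$, then $\Phi_g(\ph(y))\to0$ as $y\to\pa\Om'$. As $\Phi_g$ is bounded away from $0$ on compact subsets of $\Om$, the map $\ph$ is proper, and in particular surjective. If the range of $T$ contains $\vmo(\Om')$ and $\ph(y_1)=\ph(y_2)$, then $Q'_{y_1}=Q'_{y_2}$ on $\vmo(\Om')$. Lemma \ref{lem:rank}, applied to $\Om'$, now gives $y_1=y_2$. \qed

\medskip\noindent{\it Proof of Corollary \ref{cor:stone}.} The isometries in question are real-linear and satisfy (B), and in (1) we may assume by symmetry that $n'\le n$. The necessity of the conditions thus follows from Theorem \ref{thm:main}.

Conversely, similarities and conformal or anticonformal bijections preserve harmonic functions and least harmonic majorants. This proves the sufficiency in (1). For (2), let $\ph:\Om'\to\Om$ be proper and analytic or antianalytic, and let $f\in\vmo(\Om)$. The function $(\Phi_f+|f|^2)\circ\ph$ is a harmonic majorant of $|f\circ\ph|^2$. It is the least one, by the minimum principle, because $\Phi_f\circ\ph$ tends to $0$ at $\pa\Om'$. Hence $\Phi_{f\circ\ph}=\Phi_f\circ\ph$. Since $\ph$ is surjective, $f\mapsto f\circ\ph$ is an isometry of $\vmo(\Om)$ into $\vmo(\Om')$. \qed

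\section{Proofs of Theorems \ref{thm:analytic}, \ref{thm:circle}, \ref{thm:inner} and Corollary \ref{cor:full}}

\noindent{\it Proof of Theorem \ref{thm:analytic}.} By \eqref{eqn:inner}, the maps \eqref{eqn:forma} are isometries of $\bmoa$ that take $\vmoa$ into itself. When $B$ has degree one, they are surjective on both spaces.

For the converse, take $\Om=\Om'=\D$ and $N=1$. By \eqref{eqn:green}, the map $f\mapsto\sqrt2\re f$ is a real-linear isometry of $\bmoa$ onto $\bmo(\D)$ and of $\vmoa$ onto $\vmo(\D)$. In each of the cases (a)--(c), the transplanted isometry is real-linear and satisfies (B), so Theorem \ref{thm:main} applies. The matrix $U$ is now a number $\la\in\T$. Since the proper analytic self-maps of $\D$ are the nonconstant finite Blaschke products, we have $\ph=B$ or $\ph=\ov B$; in case (b), $B$ has degree one. Finally, $2\pa(\re f)=f'$ and $\re(f\circ\ov B)=\re(f^*\circ B)$. The conclusion of Theorem \ref{thm:main} therefore says that $(Tf)'=\la(f\circ B)'$ or $(Tf)'=\la(f^*\circ B)'$, as required. \qed

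\medskip\noindent{\it Proof of Theorem \ref{thm:circle}.} The maps \eqref{eqn:formb} have the stated mapping properties by \eqref{eqn:inner} and \eqref{eqn:unitary}. For the converse, apply Theorem \ref{thm:main} as above, this time with $N=2$. If $f=u+iv=f_1+\ov{f_2}$, then
$$f_1'=\pa u+i\pa v,\qquad f_2'=\pa u-i\pa v.$$
So the derivative of $[f]$ is obtained from $(\pa u,\pa v)$ by a fixed multiple of a unitary matrix, and the conclusion of Theorem \ref{thm:main} takes the form \eqref{eqn:formb}. Multiplication of $f$ by $i$ acts on $[f]$ as ${\rm diag}(i,-i)$, and $U$ commutes with this matrix exactly when it is diagonal. \qed

\medskip\noindent{\it Proof of Theorem \ref{thm:inner}.} (i)$\implies$(ii). We know that $T$ is an isometry. Choose a closed disk $K\subset I(\D)$, with center $a$, say. The function $\Phi_{\sigma_a}=1-|\sigma_a|^2$ equals $1$ at $a$, and its supremum outside $K$ is less than $1$. Hence, for every $f$ close enough to $\sigma_a$ in norm, $\Phi_f$ attains its supremum on $K$. By \eqref{eqn:inner}, $Tf$ is then norm-attaining as well.

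(ii)$\implies$(i). Argue as in the proof of Theorem \ref{thm:analytic}, using (A) instead of (B). We obtain $\la\in\T$ and a nonconstant analytic self-map $I$ of $\D$ with $Tf=\la f\circ I$, the other alternative being excluded by complex linearity. For $f(z)=z$, identity \eqref{eqn:phiphi} reads
$$\mathcal P(|I|^2)-|I|^2=1-|I|^2.$$
Thus $|I|=1$ almost everywhere on $\T$. \qed

\medskip\noindent{\it Proof of Corollary \ref{cor:full}.} The displayed maps clearly have the required properties. Conversely, let $T$ be an isometry of one of the two kinds considered. Put $h:=T1$ and $Y:=\{Tf:f(0)=0\}$. For $g\in Y$ and $t\in\R$, the norm of $g+th$ is the sum of the norms of $g$ and $th$. This forces
\begin{equation}\label{eqn:additive}
\|g+th\|_G=\|g\|_G+\|th\|_G,\qquad|g(0)+th(0)|=|g(0)|+|th(0)|.
\end{equation}

The space $Y$ contains a nonconstant function $g\in\vmoa$: in the first case $Y$ is an infinite-dimensional subspace of $\vmoa$, and in the second it has codimension one in $\bmoa$. For small $|t|$, the function $g+th$ lies in $\mathcal A(\D)$, so it attains its Garsia norm at some point $z$. Then
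$$\|g\|_G+\|th\|_G=\Phi_{g+th}(z)^{1/2}\le\Phi_g(z)^{1/2}+\Phi_{th}(z)^{1/2}\le\|g\|_G+\|th\|_G.$$
Equality in the triangle inequality for a Hilbertian norm shows that, modulo constants, $th$ is a nonnegative multiple of $g$. Since $t$ may have either sign, $h$ is a constant $\mu$, and $|\mu|=1$.

The second relation in \eqref{eqn:additive}, with $t=\pm1$, now shows that all functions in $Y$ vanish at $0$. So $T$ maps the subspace $\{f:f(0)=0\}$ into itself, and onto itself if $T$ is surjective. This subspace is isometric to the quotient modulo constants, and Theorem \ref{thm:analytic} completes the proof. \qed

\section{Proof of Theorem \ref{thm:qs}}

Let $X$ be $\mathcal Q_s$ or $\mathcal Q_{s,0}$. In this section we put
$$Q_a(f,g):=\re\int_\D f'\,\ov{g'}\,k_a\,dA_s,\qquad k_a(z):=\left(\frac{1-|a|^2}{|1-\ov az|^2}\right)^s,$$
where $dA_s:=(1-|z|^2)^s\,dA$. Then $Q_a(f,f)$ is the integral in \eqref{eqn:qs}. For every automorphism $B$ of $\D$, we have
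\begin{equation}\label{eqn:cov}
Q_a(f\circ B,g\circ B)=Q_{B(a)}(f,g),\qquad Q_a(f^*,g^*)=Q_{\ov a}(f,g).
\end{equation}
Hence the maps listed in the theorem are surjective isometries.

The forms $Q_a$ are positive definite. They depend real-analytically on $a$, because $k_a$ does so as an element of $L^\infty(\D)$. Let $\mathcal H$ be the space of functions analytic in a neighborhood of $\ov\D$. It is a separable M\"obius invariant subspace of $\mathcal Q_{s,0}$, and we need two facts about it.

First, $D_\xi Q_a$ has infinite rank on $\mathcal H$ for $\xi\in\C\setminus\{0\}$. By \eqref{eqn:cov}, it suffices to check this at $a=0$, where $D_\xi k_0(z)=2s\re(\ov\xi z)$. The infinite matrix with entries $D_\xi Q_0(z^{3j+1},\ov\xi z^{3l+2})$, $j,l\ge0$, is diagonal with positive diagonal entries, and the claim follows.

Second, for every subspace $Y$ with $\mathcal H\subset Y\subset X$,
\begin{equation}\label{eqn:ratio}
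\sup_{f\in Y\setminus\{0\}}\frac{Q_a(f,f)}{Q_b(f,f)}=\left(\frac{1+|\sigma_a(b)|}{1-|\sigma_a(b)|}\right)^s.
\end{equation}
Here we may assume that $b=0$ and $0\le a<1$. The right-hand side is then $\max_{\ov\D}k_a=k_a(1)$, which gives the upper bound. For the lower bound, take $f'=(1+z)^j$ and let $j\to\infty$; the measures $|f'|^2dA_s$, once normalized, concentrate at the point $1$.

Now let $T$ be an isometry of $X$ onto itself. It is real-linear, and its range contains $\mathcal Q_{s,0}$. Step 1 in the proof of Theorem \ref{thm:main} applies without change to the present forms. It gives a nonempty open set of functions $f$ for which both $f$ and $Tf$ attain the supremum in \eqref{eqn:qs}. Let $X_0$ be a separable closed subspace that meets this set and contains $\mathcal H$ and $T^{-1}\mathcal H$. Theorem \ref{thm:env} provides a disk $V\subset\D$ and a map $\ph:V\to\D$ with
$$Q_a(Tf,Tf)=Q_{\ph(a)}(f,f),\qquad a\in V,\quad f\in X_0.$$

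Applying \eqref{eqn:ratio} to $X_0$ and to $TX_0$, we see that $\ph$ preserves hyperbolic distances. So it agrees on $V$ with $B$ or $\ov B$, for some automorphism $B$. Put $Sf:=f\circ B$ or $Sf:=f^*\circ B$, accordingly. By \eqref{eqn:cov} and real-analyticity,
$$\int_\D\frac{|(Tf)'(z)|^2-|(Sf)'(z)|^2}{|1-\ov az|^{2s}}\,dA_s(z)=0,\qquad a\in\D.$$
All Taylor coefficients of $(1-w)^{-s}$ are nonzero. Expanding in powers of $a$ and $\ov a$, we find that the finite measure $\big(|(Tf)'|^2-|(Sf)'|^2\big)\,dA_s$ annihilates every monomial $z^j\ov z^l$, and is therefore zero. Thus $Tf=\la_fSf$ with $\la_f\in\T$, for each nonzero $f\in X_0$.

If $f$ and $g$ are linearly independent over $\C$, then so are $Sf$ and $Sg$, and additivity gives $\la_f=\la_{f+g}=\la_g$. Hence $T=\la S$ on $X_0$, with a single constant $\la$. The automorphism $B$, the constant $\la$ and the choice between the two forms of $S$ are determined by the values of $T$ at $z$, $z^2$ and $iz$. They are thus independent of $X_0$, and $T=\la S$ on all of $X$. \qed

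\end{document}
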